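\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\g}{\Gamma}
\newcommand{\Cst}{\mathrm{C}^{\ast}}
\newcommand{\Cstr}{\mathrm{C}_r^{\ast}}
\newcommand{\IB}{{\mathbb B}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IF}{{\mathbb F}}
\newcommand{\IK}{{\mathbb K}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cS}{{\mathcal S}}
\title[Universal ideal structure]{Amenable subgroups and universal ideal structure in reduced group $\mathrm{C}^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We ask how much of the ideal structure of a reduced crossed product is governed by amenable subgroups.
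We construct a finitely generated simple group whose reduced $\mathrm{C}^*$-algebra has every separable $\mathrm{C}^*$-algebra as a subquotient, up to stable isomorphism.
All these subquotients lie between two ideals which no amenable subgroup can distinguish.
The same phenomenon occurs for a free action on the Cantor set.
We also prove that the reduced $\mathrm{C}^*$-algebra of any countable group is stably a subquotient of that of a non-amenable simple group, and that a group with trivial amenable radical is $\mathrm{C}^*$-simple as soon as its reduced $\mathrm{C}^*$-algebra has a minimal non-zero ideal.
\end{abstract}
\maketitle

\section{Introduction}
All groups which act on compact spaces or whose $\Cst$-algebras we form are countable and discrete, and all ideals are closed and two-sided.
By a \emph{subquotient} of a $\Cst$-algebra $A$ we mean an algebra $J/I$, where $I\subset J$ are ideals in $A$.
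We are interested in the ideals of the reduced crossed product $C(X)\rtimes_r\g$ of a compact $\g$-space $X$, and above all in those of the reduced group $\Cst$-algebra $\Cstr\g$.

Since the work of Kalantar--Kennedy \cite{kk} and Breuillard--Kalantar--Kennedy--Ozawa \cite{bkko}, it has become clear that the \emph{existence} of ideals is decided by amenable subgroups.

\begin{thm}[Kennedy, \cite{kennedy}]
The algebra $\Cstr\g$ is simple if and only if $\g$ has no non-trivial amenable uniformly recurrent subgroup.
\end{thm}

\begin{thm}[Kawabe, {\cite[Theorem 1.7]{kawabe}}]
For a minimal compact $\g$-space $X$, the algebra $C(X)\rtimes_r\g$ is simple if and only if each amenable subgroup fixing a point of $X$ has $\{e\}$ in the Chabauty closure of its conjugacy class.
\end{thm}

The second criterion was recently refined by Hartman--Kalantar \cite{hk} and Bray--Kennedy \cite{bk}.
Much less is known about the ideals themselves when the algebra is not simple.
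Le Boudec \cite{lb} discovered that $\Cstr\g$ may have non-trivial ideals although $\g$ has no non-trivial amenable normal subgroup.
Kawabe \cite[\S\S8--9]{kawabe} began to compare the ideals of $\Cstr\g$ with the amenable subgroups of $\g$, and obtained a maximal ideal from a stabilizer of the Furstenberg boundary; see \cite{ks,fg} for further results in this direction.
It is natural to hope that all the ideals can be described in terms of amenable subgroups.
We test this hope with the following notion, in which $E_\Lambda$ is the canonical conditional expectation from $C(X)\rtimes_r\g$ onto $C(X)\rtimes_r\Lambda$.

\begin{defn}
Two ideals $I$ and $J$ in $C(X)\rtimes_r\g$ are \emph{amenably indistinguishable} if
$\overline{E_\Lambda(I)}=\overline{E_\Lambda(J)}$ for every amenable subgroup $\Lambda\le\g$.
\end{defn}

The case of $\Cstr\g$ is that of the one-point space.
Our main result says that the hope fails, even for simple groups, and that what amenable subgroups miss can be as complicated as an arbitrary separable $\Cst$-algebra.
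We write $\Cst(\IF_2)$ for the full $\Cst$-algebra of the free group of rank two.

\begin{thm}\label{thmA}
There are a finitely generated non-amenable simple group $\g$ and ideals $I\subset J$ in $\Cstr\g$ with the following properties.
\begin{enumerate}
\item The ideals $I$ and $J$ are amenably indistinguishable.
\item The algebra $J/I$ is stably isomorphic to $\Cst(\IF_2)$.
\item Every separable $\Cst$-algebra is stably isomorphic to $J'/I'$ for some ideals $I\subset I'\subset J'\subset J$.
\end{enumerate}
\end{thm}

\begin{cor}\label{corA}
For this group, the primitive ideal space of every separable $\Cst$-algebra is homeomorphic to a locally closed subset of $\mathrm{Prim}(\Cstr\g)$.
Moreover, $\Cstr\g$ has continuum many primitive ideals which are not intersections of kernels of representations induced from amenable subgroups.
\end{cor}

The second result concerns free actions.
By Sierakowski \cite{sierakowski}, the ideals in the reduced crossed product of a free and exact action correspond to the invariant open sets.
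Without exactness, freeness puts no restriction on the subquotients.

\begin{thm}\label{thmB}
There are a finitely generated group $M$, a free action of $M$ on the Cantor set $X$, and ideals $I\subset J$ in $C(X)\rtimes_rM$ such that $I\cap C(X)=J\cap C(X)$ and the properties {\rm (i)--(iii)} of Theorem \ref{thmA} hold.
\end{thm}

We pass from crossed products to simple groups by the following general theorem.

\begin{thm}\label{thmC}
For every group $H$, there are a non-amenable simple group $\g$ and an order embedding $I\mapsto I^\sharp$ from the ideals of $\Cstr H$ into the ideals of $\Cstr\g$ such that the following hold for all ideals $I\subset J$ in $\Cstr H$.
\begin{enumerate}
\item The algebra $J^\sharp/I^\sharp$ is stably isomorphic to $J/I$.
\item If $I$ and $J$ are amenably indistinguishable, then so are $I^\sharp$ and $J^\sharp$.
\end{enumerate}
The group $\g$ is exact if $H$ is exact.
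It can be taken finitely generated if $H$ is finitely generated and is the normal closure of a finite subgroup with trivial normal core.
\end{thm}

Thus, triviality of the amenable radical does not constrain the subquotients of $\Cstr\g$.
It does constrain the bottom of the ideal lattice, as we observe in the last section.

\begin{thm}\label{thmD}
For a group $\g$ with trivial amenable radical, the following are equivalent.
\begin{enumerate}
\item The algebra $\Cstr\g$ is simple.
\item The algebra $\Cstr\g$ has finitely many ideals.
\item The algebra $\Cstr\g$ has a minimal non-zero ideal.
\end{enumerate}
\end{thm}

The groups in Theorems \ref{thmA} and \ref{thmB} are necessarily non-exact, because $\Cst(\IF_2)$ is not exact.
We do not settle whether amenable subgroups distinguish all the ideals of $\Cstr\g$ for exact $\g$.
Theorem \ref{thmC} reduces that question to simple groups.

The proofs rest on several earlier ideas.
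Higson--Lafforgue--Skandalis \cite{hls} found that an expander inside a group produces a ghost projection, and hence an ideal of a crossed product which does not come from an open set (see also \cite{rw}).
Willett \cite{willett} used finite quotients of $\IF_2$ to make $\Cst(\IF_2)$ a quotient of a reduced groupoid $\Cst$-algebra, and Nishikawa \cite{nishikawa} embedded all separable $\Cst$-algebras into the ghosts of a quasi-local algebra.
We need to compute the whole corner cut out by a ghost projection.
For this we label an expander by Osajda's theorem \cite{osajda} and only afterwards pass to finite covers, as in Arzhantseva--Osajda \cite{ao}.
The labels are then invariant under the deck groups, so that functions compress to scalars.
The group in Theorem \ref{thmC} is a variant of Le Boudec's groups \cite{lb2,lb}, and the representation we use is modelled on Ol'shanskii's cuspidal representations \cite{olshanskii}.

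Section \ref{pre} collects general facts.
In Section \ref{cover} we embed covers of expanders into a group, and in Section \ref{corner} we compute the corner.
Theorem \ref{thmB} is proved in Section \ref{free}.
The simple groups are built in Section \ref{tree}, and Theorems \ref{thmC} and \ref{thmA} follow in Section \ref{cusp}.
Section \ref{minimal} contains the proof of Theorem \ref{thmD}.

\section{Preliminaries}\label{pre}
\begin{defn}
A positive functional $\psi$ on $C(X)\rtimes_r\g$ is \emph{supported on} a subgroup $\Lambda$ if $\psi(f\lambda_t)=0$ for all $f\in C(X)$ and $t\notin\Lambda$, or equivalently if $\psi=\psi\circ E_\Lambda$.
It is \emph{amenably supported} if this holds for some amenable $\Lambda$.
\end{defn}

\begin{lem}\label{lemind}
Let $I$ be an ideal in $C(X)\rtimes_r\g$, let $\cS$ be a set of positive elements, and let $J$ be the ideal generated by $I\cup\cS$. The following are equivalent.
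\begin{enumerate}
\item The ideals $I$ and $J$ are amenably indistinguishable.
\item Every amenably supported positive functional which vanishes on $I$ vanishes on $\cS$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume (i). If $\Lambda$ is amenable and $\psi=\psi\circ E_\Lambda$ vanishes on $I$, then it vanishes on $\overline{E_\Lambda(I)}=\overline{E_\Lambda(J)}$, and so on $J$.

Assume (ii), and let $\Lambda$ be amenable.
Both $\overline{E_\Lambda(I)}$ and $\overline{E_\Lambda(J)}$ are ideals in $C(X)\rtimes_r\Lambda$.
It is therefore enough to show that a state $\phi$ vanishing on the first also vanishes on the second.
Put $\psi=\phi\circ E_\Lambda$.
For $y=\lambda_gf$, the functional $\psi(y^*\,\cdot\,y)$ is supported on $g\Lambda g^{-1}$ and vanishes on $I$, hence on $\cS$.
The elements $y$ span a dense subspace, so the GNS representation of $\psi$ annihilates $\cS$.
It annihilates $I$ as well, and we get $\phi(E_\Lambda(J))=\psi(J)=0$.
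\end{proof}

By Brown's theorem \cite{brown}, a separable $\Cst$-algebra is stably isomorphic to each of its full hereditary subalgebras.
A stable isomorphism induces an isomorphism of ideal lattices under which corresponding subquotients are stably isomorphic.
Hence the next lemma shows that (ii) implies (iii) in Theorem \ref{thmA}.

\begin{lem}\label{lemuniv}
For every separable $\Cst$-algebra $B$, the algebra $B\otimes\IK$ is a subquotient of $\Cst(\IF_2)$.
\end{lem}
\begin{proof}
Let $B^+$ be the unitization of $B$.
The algebra $B^+\otimes\IK$ is singly generated by Olsen--Zame \cite{oz}.
Its unitization is thus generated, as a unital $\Cst$-algebra, by two self-adjoint contractions $x,y$, and hence by the unitaries $\exp(ix)$ and $\exp(iy)$.
This quotient of $\Cst(\IF_2)$ contains $B\otimes\IK$ as an ideal.
\end{proof}

Next, let $T$ be a tree all of whose vertices have degree at least three (possibly infinite).
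A \emph{half-tree} is the vertex set of one of the two components left after deleting an edge.
A subgroup of $\mathrm{Aut}(T)$ is \emph{geometrically dense} if it preserves no proper non-empty subtree and fixes no end.
For $R\le\mathrm{Aut}(T)$ and a half-tree $U$, let $R_U$ consist of the elements of $R$ which fix every vertex outside $U$.

\begin{lem}\label{lemtits}
Let $R$ be geometrically dense and let $N$ be a non-trivial normal subgroup of $R$.
\begin{enumerate}
\item The group $N$ is geometrically dense.
\item For all half-trees $U$ and $V$, there is $r\in R$ with $rU\subset V$.
\item The group $N$ contains $[R_U,R_U]$ for every half-tree $U$.
\end{enumerate}
Moreover, $R$ contains a non-abelian free group.
\end{lem}
\begin{proof}
Assertion (i) is due to Tits \cite[Lemme 4.4]{tits}.
It is also standard that every half-tree contains the axis of a hyperbolic element of $R$ (see \cite[\S4]{lb2}), and ping-pong with two disjoint axes gives a free subgroup.

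For (ii), take hyperbolic elements $r_1$ and $r_2$ whose axes lie in $T\setminus U$ and in $V$, respectively.
The half-trees $r_1^nU$ are pairwise disjoint, so one of them, say $U'$, contains neither end of the axis of $r_2$ and is disjoint from that axis.
Each of $U'$ and $T\setminus V$ projects to a single vertex of this axis.
Hence $r_2^mU'\subset V$ for all but at most one integer $m$.

For (iii), use (i) and (ii) to find $n\in N$ with $nU\cap U=\emptyset$.
For $g,h\in R_U$, the element $ng^{-1}n^{-1}$ commutes with $h$, and therefore $[g,h]=[gng^{-1}n^{-1},h]\in N$.
\end{proof}

\section{Covers of expanders in groups}\label{cover}
A \emph{labelling} of a graph by a finite set $S$ assigns an element of $S\sqcup S^{-1}$ to each oriented edge, opposite edges receiving inverse labels.
It is \emph{reduced} if distinct edges leaving a vertex have distinct labels.
A labelled graph $\Theta$ defines the group $G(\Theta)$ with generating set $S$ whose relators are the labels of the closed paths in $\Theta$.
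We use two theorems of graphical small cancellation theory; the paths in them have no backtracking.

\begin{thm}[Osajda, {\cite[Theorem 2.7]{osajda}}]\label{thmos}
Let $0<\kappa\le1/6$, and let $(\Theta_n)$ be finite connected graphs of uniformly bounded degree.
Suppose that $\mathrm{diam}\,\Theta_n/\mathrm{girth}\,\Theta_n$ is bounded and that
$1<\lfloor\kappa\,\mathrm{girth}\,\Theta_n\rfloor<\lfloor\kappa\,\mathrm{girth}\,\Theta_{n+1}\rfloor$ for all $n$.
Then $\bigsqcup\Theta_n$ has a reduced labelling by a finite set such that a path in $\Theta_n$ of length at least $\kappa\,\mathrm{girth}\,\Theta_n$ shares its label with no other path in $\bigsqcup\Theta_n$.
\end{thm}

A path in a labelled graph is a \emph{piece} if it has the same label as some path which is not its image under a label-preserving automorphism.
A reduced labelling satisfies $\mathrm{Gr}'(1/6)$ if every piece contained in a simple closed path $\gamma$ has length less than $|\gamma|/6$.

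\begin{thm}[Gruber--Sisto, {\cite[Lemma 2.15]{gs}}]\label{thmgs}
If $\Theta$ satisfies $\mathrm{Gr}'(1/6)$, then every label-preserving map from a component of $\Theta$ to the Cayley graph of $G(\Theta)$ is an isometric embedding.
\end{thm}

Fix a basis $t_1,\dots,t_4$ of a free subgroup $\IF_4$ of $\mathrm{SL}_2(\IZ)$.
For a prime $p$, consider the graph on $\mathrm{SL}_2(\IZ/p)$ with edges $(z,t_jz)$, $1\le j\le4$.
The entries of a word of length $l$ grow at most exponentially in $l$, so the girth is at least a constant multiple of $\log p$.
By Bourgain--Gamburd \cite{bg}, for large $p$ the edges given by $t_1$ and $t_2$ already form an expander family.
In particular the diameter is $O(\log p)$.
We can thus choose primes $p_n\to\infty$ such that these graphs $\Theta_n$, with vertex sets $Z_n=\mathrm{SL}_2(\IZ/p_n)$, satisfy the hypotheses of Theorem \ref{thmos} with $\kappa=1/12$, and such that for some $0<\varepsilon<1$,
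\begin{equation}\label{eqgap}
\tfrac14(t_1+t_1^{-1}+t_2+t_2^{-1})\le1-\varepsilon
\quad\text{on }\ell_2(Z_n)\ominus\IC1\text{ for all }n.
\end{equation}
We fix a labelling by a finite set $S$ as in Theorem \ref{thmos}.

\begin{lem}\label{lemlift}
For each $n$, let $\Theta_n'$ be a connected normal cover of $\Theta_n$ with the lifted labelling.
Then $\bigsqcup\Theta_n'$ satisfies $\mathrm{Gr}'(1/6)$.
\end{lem}
\begin{proof}
The lifted labelling is reduced.
Two paths with the same projection differ by a deck transformation, which extends by the identity to a label-preserving automorphism of $\bigsqcup\Theta'_n$.
So the projection of a piece in $\Theta_n'$ shares its label with another path, and its length is less than $\mathrm{girth}\,\Theta_n/12$.
A simple closed path in $\Theta_n'$ has length at least $\mathrm{girth}\,\Theta_n$.
\end{proof}

Let $\IF_2=\langle t_3,t_4\rangle$, and let $w\mapsto\bar w$ be the retraction $\IF_4\to\IF_2$ which kills $t_1$ and $t_2$.
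Let $Q_n$ be the quotient of $\IF_2$ by the intersection of all subgroups of index at most $n$.
The group $\IF_4$ acts on $Z_n\times Q_n$ by $w(z,q)=(wz,\bar wq)$.
This action is transitive, since $\langle t_1,t_2\rangle$ is transitive on $Z_n$.
Its Schreier graph $\tilde\Theta_n$ is a connected normal cover of $\Theta_n$, and the deck group $Q_n$ acts by $(z,q)r=(z,qr)$.
We put
\[
M=G\Big(\bigsqcup_n\tilde\Theta_n\Big),
\]
and write $|g|$ for the word length of $g\in M$ with respect to $S$.

\begin{prop}\label{propM}
There are injections $\iota_n\colon Z_n\times Q_n\to M$, maps $s_{n,j}\colon Z_n\to S\sqcup S^{-1}$ for $1\le j\le4$, and homomorphisms $k_n\colon Q_n\to M$ with the following properties.
\begin{enumerate}
\item For $v=(z,q)$, one has $\iota_n(t_jv)=s_{n,j}(z)\iota_n(v)$.
\item The length $|\iota_n(v')\iota_n(v)^{-1}|$ is the distance between $v$ and $v'$ in $\tilde\Theta_n$.
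\item For $r\in Q_n$, one has $\iota_n(vr)=\iota_n(v)k_n(r)$.
\item Each $g\in M\setminus\{e\}$ is conjugate into $k_n(Q_n)$ for at most one $n$.
\end{enumerate}
\end{prop}
\begin{proof}
Take a label-preserving map from $\tilde\Theta_n$ to the right Cayley graph of $M$, and let $\iota_n$ be its composition with $g\mapsto g^{-1}$.
Let $s_{n,j}(z)$ be the inverse of the label of the edge $(z,t_jz)$.
Then (i) is immediate, and (ii) follows from Lemma \ref{lemlift} and Theorem \ref{thmgs}.
By (i) and connectedness, the element $k_n(r)=\iota_n(v)^{-1}\iota_n(vr)$ does not depend on $v$.
This gives (iii) and shows that $k_n$ is a homomorphism.

For (iv), consider the quotient $M_n=G(\tilde\Theta_n\sqcup\bigsqcup_{m\ne n}\Theta_m)$ of $M$.
The element $k_m(r)^{-1}$ is conjugate to the label of a path from $v$ to $vr$, and this path projects to a closed path in $\Theta_m$.
Hence $k_m(Q_m)$ dies in $M_n$ for $m\ne n$.
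On the other hand, $\tilde\Theta_n$ embeds into $M_n$ by Lemma \ref{lemlift} and Theorem \ref{thmgs}, so $k_n(Q_n)$ injects into $M_n$.
\end{proof}

\section{The corner of a ghost projection}\label{corner}
In this section, $M'$ is any group containing $M$, and $\Sigma$ is a finite set which contains $(S\sqcup S^{-1})^4$ and at least one further symbol $*$.
The group $M'$ acts on $\Sigma^{M'}$ by $(my)(m')=y(m'm)$.
Let $T_n\subset M'$ be the image of $\iota_n$, and define $y_n\in\Sigma^{M'}$ by
\[
y_n(m)=
\begin{cases}
(s_{n,1}(z),\dots,s_{n,4}(z)) & m=\iota_n(z,q),\\
* & m\notin T_n.
\end{cases}
\]
By Proposition \ref{propM} (iii), the point $y_n$ is fixed by $k_n(Q_n)$.

\begin{defn}
A compact metrizable $M'$-space $X$ is \emph{admissible} if there are a continuous equivariant map $\theta\colon X\to\Sigma^{M'}$, points $x_n\in\theta^{-1}(y_n)$, and a dense subset of $C(X)$ each of whose members $f$ satisfies, for all large $n$,
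\begin{equation}\label{eqadm}
f(mkx_n)=f(mx_n)\qquad(m\in M',\ k\in k_n(Q_n)).
\end{equation}
\end{defn}

For example, the full shift $\Sigma^{M'}$ is admissible.

\begin{thm}\label{thmcorner}
Let $X$ be admissible.
Then there are amenably indistinguishable ideals $I\subset J$ in $A=C(X)\rtimes_rM'$ such that $I\cap C(X)=J\cap C(X)$ and $J/I$ is stably isomorphic to $\Cst(\IF_2)$.
\end{thm}
\begin{proof}
Let $\pi_n$ be the representation of $A$ on $\ell_2M'$ given by
\[
\pi_n(\lambda_gf)\delta_m=f(mx_n)\delta_{gm}.
\]
Fix a free ultrafilter $\cU$, and let $\pi=(\pi_n)_n$ be the resulting $*$-homomorphism from $A$ to the norm ultrapower of $\IB(\ell_2M')$.

First, we construct the projection.
Let $C_{j,s}\subset X$ be the clopen set of points $x$ such that $\theta(x)(e)$ is a quadruple with $j$-th entry $s$, and put
\[
u_j=\sum_{s\in S\sqcup S^{-1}}\lambda_s1_{C_{j,s}}\in A.
\]
We identify $\ell_2T_n$ with $\ell_2Z_n\otimes\ell_2Q_n$.
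By Proposition \ref{propM} (i), the operator $\pi_n(u_j)$ is $t_j\otimes\bar t_j$ on $\ell_2T_n$ and is zero on its orthogonal complement.
Take a continuous function $h\colon\mathbb R\to[0,1]$ which vanishes on $(-\infty,1-\varepsilon]$ and has $h(1)=1$, and set
\[
a_0=h\big(\tfrac14(u_1+u_1^*+u_2+u_2^*)\big).
\]
By \eqref{eqgap}, $P_n=\pi_n(a_0)$ is the projection onto $\IC1\otimes\ell_2Q_n$.
We identify this subspace with $\ell_2Q_n$.
Put $P=\pi(a_0)$ and $I=\ker\pi$, and let $J$ be the ideal generated by $I$ and $a_0$.

Next, we compute $P\pi(A)P$.
Let $\rho_n$ be the representation of $\Cst(\IF_2)$ on $\ell_2Q_n$ by left translations.
By Lubotzky--Shalom \cite{ls}, the representations with finite image are dense in the unitary dual of $\IF_2$.
Each finite quotient of $\IF_2$ is a quotient of $Q_n$ for all large $n$, so $\|\rho_n(c)\|\to\|c\|$ for every $c\in\Cst(\IF_2)$.
Hence $\rho=(\rho_n)_n$ is an embedding of $\Cst(\IF_2)$ into the ultrapower, with $\rho(1)=P$.
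Since $P\pi(u_j)P=\rho(t_j)$ for $j=3,4$, the image of $\rho$ is contained in $P\pi(A)P$.

For the opposite inclusion, let $g\in M'$, and let $f$ and $n$ satisfy \eqref{eqadm}.
If $g\notin M$, then $gT_n\cap T_n=\emptyset$ and $P_n\pi_n(\lambda_gf)P_n=0$.
Suppose that $g\in M$, and let $Z_n(g)$ be the set of $z\in Z_n$ with $g\iota_n(z,e)\in T_n$.
For such $z$, Proposition \ref{propM} (ii) provides a word $w_z\in\IF_4$ of length $|g|$ with $g\iota_n(z,e)=\iota_n(w_z(z,e))$.
Multiplying by $k_n(q)$ on the right, we obtain
\[
g\iota_n(z,q)=\iota_n(w_zz,\bar w_zq)\qquad(q\in Q_n).
\]
If $z\notin Z_n(g)$, then $g\iota_n(z,q)\notin T_n$ for all $q$, because $T_nk_n(q)=T_n$.
By \eqref{eqadm}, the number $f_z=f(\iota_n(z,q)x_n)$ does not depend on $q$.
It follows that
\[
P_n\pi_n(\lambda_gf)P_n=\rho_n(c_n),\qquad
c_n=\frac1{|Z_n|}\sum_{z\in Z_n(g)}f_z\,\bar w_z\in\IC\IF_2.
\]
The elements $c_n$ are supported in the ball of radius $|g|$ and satisfy $\|c_n\|_1\le\|f\|$.
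So they converge along $\cU$ to some $c\in\IC\IF_2$, and $P\pi(\lambda_gf)P=\rho(c)$.
By density, $P\pi(A)P=\rho(\Cst(\IF_2))$.
This algebra is a full corner of $\pi(J)\cong J/I$, which gives the required stable isomorphism.

Finally, we compare $I$ and $J$.
The elements $a\in A$ such that
\[
\lim_{n\to\cU}\ \sup_{m,m'\in M'}|\langle\pi_n(a)\delta_m,\delta_{m'}\rangle|=0
\]
form a closed subspace which is invariant under left and right multiplication by every $\lambda_gf$, and thus an ideal.
This ideal contains $I$.
It contains $a_0$, since the entries of $P_n$ are $0$ or $1/|Z_n|$.
Hence it contains $J$.
If $a\in J$ has Fourier series $\sum_gf_g\lambda_g$, then the entries of the diagonal operator $\pi_n(f_g)$ are entries of $\pi_n(a)$, so that $f_g\in I$ for all $g$.
In particular, $J\cap C(X)=I\cap C(X)$.
If $\Lambda\le M'$ is amenable, then $E_\Lambda(a)$ lies in the closed linear span of $\{f_g\lambda_g:g\in\Lambda\}$, by Fej\'er summation with finitely supported positive definite functions on $\Lambda$ (see \cite[Chapter 4]{bo}).
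Therefore $E_\Lambda(J)\subset I$, and applying $E_\Lambda$ again gives $E_\Lambda(J)\subset E_\Lambda(I)$.
\end{proof}

\section{Free case}\label{free}
The points $y_n$ have non-trivial stabilizers, but admissibility asks for invariance only in the limit.
This leaves room for a free action.

\begin{proof}[Proof of Theorem \ref{thmB}]
We take $M'=M$.
For $g\in M\setminus\{e\}$, consider the subshift
\[
W_g=\{w\in\{0,1,2\}^M: w(gm)\ne w(m)\text{ for all }m\in M\}.
\]
The element $g$ has no fixed point in $W_g$, since $(gw)(e)=w(g)\ne w(e)$.
The graph of a permutation without fixed points has a proper colouring by three colours, so $W_g$ is not empty.
Hence
\[
X=\Sigma^M\times\prod_{g\ne e}W_g
\]
is a Cantor set on which $M$ acts freely.

If $g$ is not conjugate into $k_n(Q_n)$, then it has no fixed point in $M/k_n(Q_n)$.
Colouring this coset space, we obtain a point $w_{n,g}\in W_g$ fixed by $k_n(Q_n)$.
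For the remaining pairs $(n,g)$, choose $w_{n,g}\in W_g$ arbitrarily.
Put $x_n=(y_n,(w_{n,g})_g)$.
By Proposition \ref{propM} (iv), every continuous function which depends on finitely many factors of $X$ satisfies \eqref{eqadm} for large $n$.
Thus $X$ is admissible, and we conclude by Theorem \ref{thmcorner} and Lemma \ref{lemuniv}.
\end{proof}

\section{Simple groups acting on trees}\label{tree}
Let $H$ be a group.
We fix a non-empty countable set $\Omega_0$ on which $H$ acts faithfully, in such a way that the point stabilizers are amenable and together generate $H$.
One may always take $\Omega_0=\bigsqcup_{h\in H}H/\langle h\rangle$.
If $H$ is the normal closure of a finite subgroup $L$ with trivial normal core, one may take $\Omega_0=H/L$.

We let the alternating group $A_5$ act on $\IZ/5$, and denote by $C_5\le A_5$ the group of translations.
The group $F=H\times A_5$ acts faithfully on $\Omega=\Omega_0\times\IZ/5$.
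Its point stabilizers $F_\omega$ are amenable, contain a copy of $A_4$, and generate $F$.
For $f=(h,\beta)\in F$ and $\omega=(x,i)\in\Omega$, we put $f|_\omega=(h,\beta')$, where $\beta'\in C_5$ is determined by $\beta'(i)=\beta(i)$.
Note that $f|_\omega(\omega)=f(\omega)$.

Let $T$ be the Cayley tree of the free product $W=\ast_{\Omega}\,\IZ/2$, with base vertex $o$.
Its edges are coloured by $\Omega$, and each colour appears once at each vertex.
An automorphism $g$ induces at each vertex $v$ a permutation $\sigma(g,v)$ of the colours, and
\[
\sigma(gg',v)=\sigma(g,g'v)\sigma(g',v).
\]
Conversely, a family of permutations $(\sigma_v)_v$ with $\sigma_v(\omega)=\sigma_w(\omega)$ for every edge $vw$ of colour $\omega$ comes from a unique automorphism, once the image of one vertex is prescribed.

\begin{defn}
Let $G$ be the group of automorphisms $g$ of $T$ such that every $\sigma(g,v)=(\alpha(g,v),\beta(g,v))$ belongs to $H\times A_5$ and the following hold.
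\begin{enumerate}
\item One has $\alpha(g,v)=\alpha(g,w)$ for all but finitely many edges $vw$.
\item One has $\beta(g,v)\in C_5$ for all but finitely many vertices $v$.
\end{enumerate}
Let $G^+$ be generated by the subgroups $G_U$, where $U$ runs over the half-trees, and put $\g=[G^+,G^+]$.
\end{defn}

For $v\ne o$, let $v^-$ be the neighbour of $v$ closer to $o$, and let $\omega(v)$ be the colour of the edge $vv^-$.
We call $g$ \emph{regular at $v$} if $\alpha(g,v)=\alpha(g,v^-)$ and $\beta(g,v)\in C_5$, that is, if $\sigma(g,v)=\sigma(g,v^-)|_{\omega(v)}$.
An element of $G$ is regular at all but finitely many vertices, so $G$ is countable.
If $g'$ fixes $o$ and is regular at $v$, then
\begin{equation}\label{eqreg}
gg'\text{ is regular at }v\iff g\text{ is regular at }g'v.
\end{equation}

We need two kinds of elements of $G$.
For $f\in F$ and a vertex $v$, let $[f]_v$ fix $v$, with local action $f$ at $v$ and local action $f|_\omega$ at every vertex behind the edge of colour $\omega$ at $v$.
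The element $[f]_o$ is the only one which fixes $o$, has local action $f$ there, and is regular at all other vertices.
By \eqref{eqreg}, the map $f\mapsto[f]_o$ is a homomorphism.
For $f\in F_\omega$, delete the edge of colour $\omega$ at $v$, and let $U$ be the half-tree containing $v$.
We define $\tau(v,\omega,f)\in G_U$ to be $[f]_v$ on $U$ and the identity elsewhere.

\begin{lem}\label{lemker}
The kernel $K$ of $\sigma(\cdot,o)\colon G_o\to F$ is amenable.
It is a torsion group if all the groups $F_\omega$ are finite.
\end{lem}
\begin{proof}
Let $K^{(j)}$ consist of the elements of $G_o$ with trivial local action at all vertices at distance less than $j$ from $o$, so that $K=K^{(1)}$.
An element $g\in K^{(j)}$ fixes each vertex $v$ at distance $j$, and $\sigma(g,v)\in F_{\omega(v)}$ is trivial whenever $g$ is regular at $v$.
Hence $K^{(j)}/K^{(j+1)}$ embeds into the direct sum $\bigoplus_{d(o,v)=j}F_{\omega(v)}$.

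By \eqref{eqreg}, the elements of $K$ which are regular at all vertices at distance greater than $n$ form a subgroup $K_n$.
It meets $K^{(n+1)}$ trivially, so it is an iterated extension of $n$ subgroups of such direct sums.
Both assertions follow, since $K$ is the increasing union of the $K_n$.
\end{proof}

\begin{prop}\label{propsimple}
The group $\g$ is simple and non-amenable.
The map $\sigma(\cdot,o)\colon\g_o\to F$ is surjective, and $\g$ contains $[A_5]_o$.
If $H$ is exact, then so is $\g$.
\end{prop}
\begin{proof}
The subgroup $W\le G$ is transitive on the vertices and contains edge inversions, so $G$ is geometrically dense.
The elements $\tau(v,\omega,f)$ show that every $G_U$ is non-abelian.
Let $N_0$ be generated by all the groups $[G_U,G_U]$.
By Lemma \ref{lemtits}, the normal subgroups $G^+$ and $N_0$ of $G$ are geometrically dense, and every non-trivial normal subgroup of $G^+$ contains $N_0$.
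Given $g\in G_U$ and $g'\in G_V$, choose $n\in N_0$ with $nU\cap V=\emptyset$.
Then $ngn^{-1}$ commutes with $g'$.
Hence $G^+/N_0$ is abelian and $N_0=\g$.
In particular, $\g$ is geometrically dense and non-amenable, and $\g_U\ne\{e\}$ for every $U$.

Each $\g_U$ is non-abelian.
Indeed, a non-trivial $g\in\g_U$ moves some half-tree $V\subset U$ off itself, and then it commutes with no non-trivial element of $\g_V$.
So the groups $[\g_U,\g_U]$ generate a non-trivial normal subgroup of $G^+$, which has to be $\g$.
By Lemma \ref{lemtits} (iii), $\g$ is simple.

Let $f\in F_\omega$ and $\tau=\tau(o,\omega,f)\in G_U$.
Choose $r\in G^+$ such that $rU$ contains neither $o$ nor a neighbour of $o$.
Then $\tau r\tau^{-1}r^{-1}$ lies in $\g_o$ and has local action $f$ at $o$.
Since the groups $F_\omega$ generate $F$, surjectivity follows.

If $\beta\in A_5$ fixes $i\in\IZ/5$, then $[\beta]_o$ is the identity behind every edge at $o$ with colour in $\Omega_0\times\{i\}$, and so $[\beta]_o\in G^+$.
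Such elements generate the perfect group $[A_5]_o$, which is therefore contained in $\g$.

Finally, suppose that $H$ is exact.
The vertex stabilizers of $\g$ are exact by Lemma \ref{lemker}, because exactness passes to subgroups and extensions.
A countable group acting on a tree with exact vertex stabilizers is exact (see \cite[Chapter 5]{bo} for these facts).
\end{proof}

\begin{prop}\label{propfg}
If $H$ is finitely generated and $\Omega_0=H/L$ with $L$ finite, then $\g$ is finitely generated.
\end{prop}
\begin{proof}
We first show that $G$ is generated by $W$, $[F]_o$ and the elements $\tau(v,\omega,f)$.
Since $W$ is transitive on the vertices, it suffices to consider $g\in G_o$.
If $g$ is regular at every $v\ne o$, then $g\in[F]_o$.
If it is not regular at $v$, put
\[
f=\sigma(g,v)^{-1}\cdot\sigma(g,v^-)|_{\omega(v)}\in F_{\omega(v)},\qquad
\tau=\tau(v,\omega(v),f).
\]
The element $\tau$ fixes $o$ and $v$, and it is regular away from $v$.
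The product $g\tau$ is regular at $v$, so by \eqref{eqreg} it has fewer non-regular vertices than $g$.
The claim follows by induction.

The group $H\times C_5$ is transitive on $\Omega$, and $[H\times C_5]_o$ permutes the free factors of $W$ accordingly.
So $W\rtimes[H\times C_5]_o$ is finitely generated and transitive on the oriented edges.
Fixing a colour $\omega_0$, we see that each $\tau(v,\omega,f)$ is conjugate under this group to one of the finitely many elements $\tau(o,\omega_0,f')$.
Hence $G$ is finitely generated.

The stabilizer of any vertex in $G^+$ has local action $F$, so $G^+$ is transitive on the unoriented edges.
An element of $G$ fixing both endpoints of an edge is the product of its restrictions to the two sides, and thus lies in $G^+$.
Therefore $G^+$ has index at most two in $G$ and is finitely generated.
Each $G_U$ is conjugate into $K$, so $G^+$ is generated by torsion elements by Lemma \ref{lemker}.
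It follows that the abelian group $G^+/\g$ is finite, and $\g$ is finitely generated.
\end{proof}

\section{Cuspidal representations and ideals in the group $\Cst$-algebra}\label{cusp}
We keep the notation of Section \ref{tree} and put $A=\Cstr\g$.
Let $\chi$ be a three-dimensional irreducible representation of $A_5$.
Its restriction to each point stabilizer $A_4$ is irreducible, and in particular has no non-zero fixed vector.
Define a unitary representation $\Pi$ of $\g$ on $\ell_2(\g o)\otimes\ell_2H\otimes\IC^3$ by
\[
\Pi(g)(\delta_v\otimes\xi)=\delta_{gv}\otimes(\lambda_H\otimes\chi)(\sigma(g,v))\xi.
\]
It is induced from the representation $(\lambda_H\otimes\chi)\circ\sigma(\cdot,o)$ of $\g_o$.
Since $\lambda_H\otimes\chi$ is contained in the regular representation of $F=\g_o/(K\cap\g)$, the representation $\Pi$ is contained in $\ell_2(\g/(K\cap\g))$.
By Lemma \ref{lemker}, it extends to $A$.

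Fix a unit vector $\eta\in\IC^3$.
Let $p$ be the minimal projection in the $\chi$-summand of $\IC A_5$ for which $\chi(p)$ has range $\IC\eta$.
We regard $p$ as an element of $A$ through $\beta\mapsto[\beta]_o$.

\begin{lem}\label{lemcusp}
The operator $\Pi(p)$ is the projection onto $\delta_o\otimes\ell_2H\otimes\eta$.
Restriction to this subspace is a surjective $*$-homomorphism $\Phi\colon pAp\to\Cstr H$, and
\[
\Phi(p\lambda_gp)=
\begin{cases}
\langle\chi(\beta(g,o))\eta,\eta\rangle\,\lambda_{\alpha(g,o)} & g\in\g_o,\\
0 & g\notin\g_o.
\end{cases}
\]
\end{lem}
\begin{proof}
On the fibre over $o$, the operator $\Pi(p)$ is $1\otimes\chi(p)$.
Let $v\ne o$ lie behind the edge of colour $(x,i)$ at $o$, and let $e_i\in\IC A_5$ be the average over the stabilizer of $i$.
If $\beta(i)=i$, then $[\beta]_o$ fixes $v$ and has trivial local action there.
So $\Pi(e_i)$ is the identity on the fibre over $v$.
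Since $\chi(e_i)=0$, we have $pe_i=0$, and $\Pi(p)$ vanishes on that fibre.
The formula for $\Phi$ follows, and $\Phi$ is surjective by Proposition \ref{propsimple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The group-theoretic assertions are Propositions \ref{propsimple} and \ref{propfg}.
By Lemma \ref{lemcusp}, we identify $\Cstr H$ with the corner $\Pi(pAp)$ of $\Pi(A)$.
For an ideal $I$ in $\Cstr H$, let $\langle I\rangle$ be the ideal which it generates in $\Pi(A)$, and put $I^\sharp=\Pi^{-1}(\langle I\rangle)$.
We have $\Pi(p)\langle I\rangle\Pi(p)=I$, so $I\mapsto I^\sharp$ is an order embedding.
For $I\subset J$, the algebra $J/I$ is a full hereditary subalgebra of $\langle J\rangle/\langle I\rangle\cong J^\sharp/I^\sharp$.
This proves (i).

For (ii), let $\psi$ be a positive functional on $A$ which is supported on an amenable subgroup $\Lambda$ and vanishes on $I^\sharp$.
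Since $\Phi^{-1}(I)\subset I^\sharp$, we have $\psi|_{pAp}=\psi_0\circ\Phi$ for a positive functional $\psi_0$ on $\Cstr H$ which vanishes on $I$.
Given $h\in H$, choose $g\in\g_o$ with $\sigma(g,o)=(h,e)$.
Then $\psi_0(\lambda_h)=\psi(p\lambda_gp)$.
Every element $g'$ in the support of $p\lambda_gp$ fixes $o$ and satisfies $\alpha(g',o)=h$.
Hence $\psi_0$ is supported on the image of $\Lambda\cap\g_o$ under $\alpha(\cdot,o)$, which is an amenable subgroup of $H$.
As $I$ and $J$ are amenably indistinguishable, $\psi_0$ vanishes on $J$, and so $\psi$ vanishes on $\Phi^{-1}(J)$.
The ideal $J^\sharp$ is generated by $I^\sharp$ and the positive elements of $\Phi^{-1}(J)$, and Lemma \ref{lemind} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Every countable group embeds into a finitely generated simple group (Hall \cite{hall}).
Let $M'$ be such a group containing $M\times\IZ/2$, and let $c\in M'$ be an involution.
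Take a finite abelian group $D$ with $|D|>(2|S|)^4$, and use its dual group as the alphabet $\Sigma$.
For the wreath product $H=(\bigoplus_{M'}D)\rtimes M'$, the Fourier transform gives
\[
\Cstr H\cong C(\Sigma^{M'})\rtimes_rM'.
\]
Let $I_0\subset J_0$ be the ideals provided by Theorem \ref{thmcorner}.
A positive functional supported on an amenable subgroup of $H$ is, in the crossed product picture, supported on the image of that subgroup in $M'$.
By Lemma \ref{lemind}, $I_0$ and $J_0$ are therefore amenably indistinguishable also as ideals in $\Cstr H$.

The group $H$ is finitely generated.
The subgroup $L$ generated by $c$ and one copy of $D$ is finite, and its normal closure is $H$ because $M'$ is simple.
Its normal core is trivial, since all non-trivial conjugacy classes of $H$ are infinite.
Theorem \ref{thmC} now gives a finitely generated non-amenable simple group $\g$ for which $I=I_0^\sharp$ and $J=J_0^\sharp$ satisfy (i) and (ii).
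Property (iii) follows from Lemma \ref{lemuniv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
The primitive ideal space of a subquotient is locally closed in $\mathrm{Prim}(\Cstr\g)$, and it is unchanged by stable isomorphism.
This gives the first assertion.

The primitive ideals which contain $I$ but not $J$ correspond to those of $\Cst(\IF_2)$, and there are continuum many of them.
The space of a representation induced from an amenable subgroup $\Lambda$ is spanned by vectors whose functionals are supported on conjugates of $\Lambda$.
By Lemma \ref{lemind}, such a representation annihilates $J$ whenever it annihilates $I$.
Hence none of these primitive ideals is an intersection of kernels of such representations.
\end{proof}

\section{Minimal ideals}\label{minimal}
Let $Z$ be the Furstenberg boundary of a group $\g$.
We use the following facts from \cite{kk,bkko} (see also \cite[\S3]{kawabe}).
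The action on $Z$ is minimal and strongly proximal, its point stabilizers are amenable, the fixed point sets $\mathrm{Fix}(t)$ are clopen, and its kernel is the amenable radical.
The action is free if and only if $\Cstr\g$ is simple.

\begin{proof}[Proof of Theorem \ref{thmD}]
Only the implication from (iii) to (i) needs a proof.
Suppose that $\Cstr\g$ is not simple, and take $s\ne e$ with $\mathrm{Fix}(s)\ne\emptyset$.
The permutation representation $\varpi_n$ on $\ell_2(Z^n)$ has amenable stabilizers, so it extends to $\Cstr\g$.
Put $I_n=\ker\varpi_n$.

We claim that $I_n\ne0$.
For every probability measure $\nu$ on $Z$, we have $\sup_g\nu(g\,\mathrm{Fix}(s))=1$.
By the Hahn--Banach theorem, there is a finitely supported probability measure $m$ on $\g$ such that
\[
\sum_gm(g)1_{\mathrm{Fix}(gsg^{-1})}\ge1-\frac1{4n}\quad\text{on }Z.
\]
Let $R_t$ be the projection of $\ell_2(Z^n)$ onto the span of the tuples moved by $t$.
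Then $\mathrm{Re}\,\varpi_n(\lambda_t)\ge1-2R_t$ and $\sum_gm(g)R_{gsg^{-1}}\le1/4$.
So the element $b=\mathrm{Re}\sum_gm(g)\lambda_{gsg^{-1}}$ satisfies $\varpi_n(b)\ge1/2$.
The canonical trace vanishes at $b$, hence $\varpi_n$ is not faithful.

Since the action on $Z$ is faithful, every finite subset of $\g\setminus\{e\}$ misses the stabilizer of some tuple.
The canonical trace is thus a limit of vector states of the representations $\varpi_n$.
It is faithful, so $\bigcap_nI_n=0$.

The elements with finite conjugacy class form an amenable normal subgroup, which is trivial by assumption.
So the group von Neumann algebra is a factor, and any two non-zero ideals in $\Cstr\g$ have non-zero intersection.
A minimal non-zero ideal would then be contained in every $I_n$, which is impossible.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ao} G. Arzhantseva and D. Osajda, \emph{Graphical small cancellation groups with the Haagerup property}, arXiv:1404.6807.
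\bibitem{bg} J. Bourgain and A. Gamburd, \emph{Uniform expansion bounds for Cayley graphs of $\mathrm{SL}_2(\mathbb F_p)$}, Ann. of Math. 167 (2008).
\bibitem{bk} T. Bray and M. Kennedy, \emph{Simplicity of reduced crossed products}, arXiv:2608.17025.
\bibitem{bkko} E. Breuillard, M. Kalantar, M. Kennedy and N. Ozawa, \emph{$\Cst$-simplicity and the unique trace property for discrete groups}, Publ. Math. Inst. Hautes \'Etudes Sci. 126 (2017).
\bibitem{brown} L. G. Brown, \emph{Stable isomorphism of hereditary subalgebras of $\Cst$-algebras}, Pacific J. Math. 71 (1977).
\bibitem{bo} N. P. Brown and N. Ozawa, \emph{$\Cst$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.
\bibitem{fg} F. Flores and J. Gondek, \emph{Simplicity and pure infiniteness for $\Cst$-algebras associated with stabilizers of boundary actions}, arXiv:2608.30127.
\bibitem{gs} D. Gruber and A. Sisto, \emph{Infinitely presented graphical small cancellation groups are acylindrically hyperbolic}, Ann. Inst. Fourier 68 (2018).
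\bibitem{hall} P. Hall, \emph{On the embedding of a group in a join of given groups}, J. Austral. Math. Soc. 17 (1974).
\bibitem{hk} Y. Hartman and M. Kalantar, \emph{Stabilizer subgroups and the simplicity of reduced crossed products}, arXiv:2605.22430.
\bibitem{hls} N. Higson, V. Lafforgue and G. Skandalis, \emph{Counterexamples to the Baum--Connes conjecture}, Geom. Funct. Anal. 12 (2002).
\bibitem{kk} M. Kalantar and M. Kennedy, \emph{Boundaries of reduced $\Cst$-algebras of discrete groups}, J. Reine Angew. Math. 727 (2017).
\bibitem{ks} M. Kalantar and E. Scarparo, \emph{Boundary maps, germs and quasi-regular representations}, Adv. Math. 394 (2022).
\bibitem{kawabe} T. Kawabe, \emph{Uniformly recurrent subgroups and the ideal structure of reduced crossed products}, arXiv:1701.03413.
\bibitem{kennedy} M. Kennedy, \emph{An intrinsic characterization of $\Cst$-simplicity}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
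\bibitem{lb2} A. Le Boudec, \emph{Groups acting on trees with almost prescribed local action}, Comment. Math. Helv. 91 (2016).
\bibitem{lb} A. Le Boudec, \emph{$\Cst$-simplicity and the amenable radical}, Invent. Math. 209 (2017).
\bibitem{ls} A. Lubotzky and Y. Shalom, \emph{Finite representations in the unitary dual and Ramanujan groups}, Contemp. Math. 347, Amer. Math. Soc., 2004.
\bibitem{nishikawa} H. Nishikawa, \emph{Embeddings of matrix algebras into the universal Roe algebra}, arXiv:2610.05410.
\bibitem{oz} C. L. Olsen and W. R. Zame, \emph{Some $\Cst$-algebras with a single generator}, Trans. Amer. Math. Soc. 215 (1976).
\bibitem{olshanskii} G. I. Ol'shanskii, \emph{Classification of irreducible representations of groups of automorphisms of Bruhat--Tits trees}, Funct. Anal. Appl. 11 (1977).
\bibitem{osajda} D. Osajda, \emph{Small cancellation labellings of some infinite graphs and applications}, Acta Math. 225 (2020).
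\bibitem{rw} J. Roe and R. Willett, \emph{Ghostbusting and property A}, J. Funct. Anal. 266 (2014).
\bibitem{sierakowski} A. Sierakowski, \emph{The ideal structure of reduced crossed products}, M\"unster J. Math. 3 (2010).
\bibitem{tits} J. Tits, \emph{Sur le groupe des automorphismes d'un arbre}, Essays on topology and related topics, Springer, 1970.
\bibitem{willett} R. Willett, \emph{A non-amenable groupoid whose maximal and reduced $\Cst$-algebras are the same}, M\"unster J. Math. 8 (2015).
\end{thebibliography}
\end{document}
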